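# A short proof of the Fréchet limit for Lévy-driven spatial random fields with regularly varying Lévy measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a moving average on $\mathbb R^d$ driven by a Lévy basis whose Lévy measure has a regularly varying right tail of index $\alpha$. Rønn-Nielsen and Stehr determined the tail of its supremum over a bounded set and proved a Fréchet limit theorem for its supremum over expanding sets. We derive both results from one observation: once the largest term is deleted from the Poisson sum of large positive jumps, the local supremum of the rest has a moment of order greater than $\alpha$. No blocking, mixing, anti-clustering or ergodic argument is needed. The limit theorem is obtained for all van Hove sequences of index sets.

## 1. Introduction

This paper is concerned with the large values of the field

$$X_v=\int_{\mathbb R^d}f(v-u)\,\Lambda(du),\qquad v\in\mathbb R^d,\tag{1}$$

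where $\Lambda$ is a stationary Lévy basis with Lévy measure $\rho$, and the kernel satisfies $0\le f\le f(0)=1$. The tail $\bar\rho(x)=\rho((x,\infty))$ varies regularly with index $-\alpha<0$. Following Rønn-Nielsen and Stehr [14], we ask that either $f$ is Hölder continuous or $\Lambda$ has finite variation.

The first result of [14] says that, for a bounded set $B$,

$$\mathbb P\Bigl(\sup_{v\in B}X_v>x\Bigr)\sim\bar\rho(x)\int_{\mathbb R^d}\sup_{v\in B}f^\alpha(v-u)\,du\qquad(x\to\infty).\tag{2}$$

It is deduced there from the theorem of Rosiński and Samorodnitsky [16] on subadditive functionals of infinitely divisible processes. The second and principal result says that, for suitably expanding sets $C_n$ and norming constants $a_n$,

$$\mathbb P\Bigl(\sup_{v\in C_n}X_v\le a_nx\Bigr)\to\exp\bigl(-x^{-\alpha}\bar\rho(1)\bigr)\qquad(n\to\infty).\tag{3}$$

Its proof builds on (2). It conditions on the light-tailed part of the field, approximates $C_n$ by boxes on two scales, and verifies mixing and anti-clustering estimates with the help of a spatial ergodic theorem. We know of no other proof of (3) in this generality.

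That the extremes of a heavy-tailed moving average are caused by single large jumps is a classical idea; see Rootzén [15], Davis and Resnick [4] and Fasen [6] for $d=1$. Lebedev [9] obtained limit laws for maxima of shot-noise fields with regularly varying amplitudes over van Hove regions. More recent results for general index sets [10, 13, 19] concern lattice fields and take mixing conditions as hypotheses.

We compare $X$ with the field $M$ in which the large positive jumps are maximized instead of summed. This is an extremal shot noise in the sense of [7, 5], and the law of its supremum over any set is explicit. The main point is that $X\le M+R$, where $R$ is stationary and its local supremum has a moment of order greater than $\alpha$. A union bound then disposes of $R$, whatever its dependence structure. Both (2) and (3) follow directly, and (2) is not used in proving (3).

Several ingredients are borrowed. It is known that trimming improves integrability (see e.g. [1]), and the Mecke formula is a standard tool for moments of Poisson sums (see e.g. [3]). Our lower bound uses the first-exceedance argument behind the inequalities of Lévy and Ottaviani. The splitting of $\Lambda$ by jump size, the increment estimate in Lemma 2 and the use of Steiner's formula follow [14, 18]; the estimates we need are proved below.

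Section 2 contains the assumptions and theorems. The moment inequality for trimmed sums is proved in Section 3. In Section 4 we compare $X$ with $M$ and deduce (2). Section 5 treats the index sets, and Section 6 proves (3).

## 2. Definitions and main results

We write $|\cdot|$ for both the Euclidean norm and Lebesgue measure, $B(r)$ for the closed ball of radius $r$ about the origin, and $\oplus$ for Minkowski addition. Index sets are non-empty, and random fields are real-valued.

Let $\Lambda$ be a stationary Lévy basis on $\mathbb R^d$ with triple $(a,\theta,\rho)$. That is, $\Lambda$ is an independently scattered random measure with $\mathbb Ee^{\mathrm i\lambda\Lambda(A)}=e^{|A|\psi(\lambda)}$, where

$$\psi(\lambda)=\mathrm i\lambda a-\tfrac12\theta\lambda^2+\int_{\mathbb R}\bigl(e^{\mathrm i\lambda y}-1-\mathrm i\lambda y\mathbf 1_{\{|y|\le1\}}\bigr)\rho(dy).$$

**Assumption M.** The tail $\bar\rho$ is regularly varying at infinity with index $-\alpha<0$. The kernel $f:\mathbb R^d\to[0,1]$ is lower semi-continuous, $f(0)=1$, and $f(u)\le g(|u|)$ for a decreasing function $g$. For some $\gamma\in(0,\alpha)\cap(0,1]$,

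$$\int_{|y|>1}|y|^\gamma\rho(dy)<\infty\qquad\text{and}\qquad\int_{\mathbb R^d}g^\gamma(|u|)\,du<\infty.$$

Under this assumption the integrals (1) exist [11, Theorem 2.7]. Their joint laws are determined by the formula

$$\mathbb E\exp\Bigl(\mathrm i\lambda\int h\,d\Lambda\Bigr)=\exp\Bigl(\int\psi(\lambda h(u))\,du\Bigr),\tag{4}$$

valid for every $\Lambda$-integrable $h$ [11, Proposition 2.6]. We work under one of the following two assumptions of [14].

**Assumption 1.** Assumption M holds, and there are $c,\zeta>0$ with $|f(u)-f(u')|\le c|u-u'|^\zeta$ for all $u,u'$.

**Assumption 2.** Assumption M holds, $\theta=0$, and $\int_{|y|\le1}|y|\rho(dy)<\infty$.

As in [14], the supremum of a field over a set $B$ always refers to a separable version of the field indexed by $B$. It therefore agrees almost surely with the supremum over a countable dense set $T\subseteq B$, and $T$ may be replaced by any larger countable subset of $B$. Consequently its law depends only on the finite-dimensional distributions, and inequalities that hold almost surely at each fixed point pass to suprema.

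For a bounded set $B$ put

$$f_B(u)=\sup_{v\in B}f(v-u).$$

By lower semi-continuity, $f_B$ is measurable and $f_T=f_B$ whenever $T$ is dense in $B$. We have $f_B\le1$, with equality on $B$. If $B\subseteq B(r)$, then $f_B(u)\le g(|u|/2)$ for $|u|\ge2r$. Hence

$$\int_{\mathbb R^d} f_B^q(u)\,du<\infty\qquad\text{for all }q\ge\gamma.\tag{5}$$

**Theorem 1.** *Let Assumption 1 or Assumption 2 hold, and let $B\subseteq\mathbb R^d$ be bounded. Let $Y$ be a field independent of $X$ with $\mathbb E(\sup_{v\in B}Y_v)_+^\beta<\infty$ for some $\beta>\alpha$. Then, as $x\to\infty$,*

$$\mathbb P\Bigl(\sup_{v\in B}(X_v+Y_v)>x\Bigr)\sim\bar\rho(x)\int_{\mathbb R^d}f_B^\alpha(u)\,du.$$

This is [14, Theorem 2], and the case $Y=0$ is [14, Theorem 1]. For the limit theorem we let the index sets grow in the sense of van Hove.

**Assumption 3.** The sets $C_n\subseteq\mathbb R^d$ are compact, $|C_n|\to\infty$, and $|C_n\oplus B(r)|/|C_n|\to1$ for every $r>0$.

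The unions of convex bodies considered in [14] satisfy this assumption; see Lemma 5.

**Theorem 2.** *Let Assumption 1 or Assumption 2 hold, and let $(C_n)$ satisfy Assumption 3. Let $a_n>0$ be norming constants with*

$$|C_n|\,\bar\rho(a_nx)\to x^{-\alpha}\bar\rho(1)\qquad\text{for all }x>0.\tag{6}$$

*Let $Y$ be a stationary field independent of $X$ with $\mathbb E(\sup_{v\in B(1)}Y_v)_+^\beta<\infty$ for some $\beta>\alpha$. Then, for all $x>0$,*

$$\mathbb P\Bigl(a_n^{-1}\sup_{v\in C_n}(X_v+Y_v)\le x\Bigr)\to\exp\bigl(-x^{-\alpha}\bar\rho(1)\bigr).$$

The case $Y=0$ gives [14, Theorem 3]. In [14, Theorem 4], two mutually independent stationary fields $Y^1,Y^2$, independent of $X$, are added to $X$. There $Y^1$ is ergodic, and both $(\sup_{B(1)}Y^1)_+$ and $\sup_{B(1)}|Y^2|$ have a moment of order greater than $\alpha$. Taking $Y=Y^1+Y^2$ gives that theorem and shows that ergodicity can be dropped.

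## 3. Results for regularly varying tails and Poisson sums

We use three standard consequences of regular variation [2, Section 1.5]. First, $\int_{y>1}y^q\rho(dy)<\infty$ for $q<\alpha$. Second, $x^{-q}=o(\bar\rho(x))$ for $q>\alpha$. Third, since $\gamma<\alpha$, Potter's bound gives an $x_0$ such that

$$\bar\rho(x/s)\le2s^\gamma\bar\rho(x)\qquad\text{for all }x\ge x_0,\ s\in[0,1].\tag{7}$$

Here and below $\bar\rho(x/0)=0$.

Let $\eta=\sum_i\delta_{(u_i,y_i)}$ be a Poisson process on $\mathbb R^d\times\mathbb R$ with intensity $du\,\rho(dy)$. The Mecke formula [8, Chapter 4] states that, for measurable $\phi\ge0$,

$$\mathbb E\sum_i\phi\bigl(u_i,y_i,\eta-\delta_{(u_i,y_i)}\bigr)=\iint\mathbb E\,\phi(u,y,\eta)\,du\,\rho(dy).$$

The next lemma is the key step of the paper.

**Lemma 1.** *For a measurable $h:\mathbb R^d\times\mathbb R\to[0,\infty)$ put*

$$\xi_i=h(u_i,y_i),\qquad S=\sum_i\xi_i,\qquad S_i=\sum_{j\ne i}\xi_j,\qquad m_q=\iint h^q\,du\,\rho(dy).$$

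*Suppose that $m_\delta$ and $m_s$ are finite, where $0<\delta\le1$ and $s\ge\delta$. Then $\mathbb ES^s<\infty$, and the trimmed sum $S^\circ=S-\sup_i\xi_i=\inf_iS_i$ satisfies*

$$\mathbb E(S^\circ)^{s+\delta}\le m_\delta\,\mathbb ES^s.$$

*Proof.* Subadditivity of $t\mapsto t^\delta$ and the Mecke formula give, respectively,

$$S^\delta\le\sum_i\xi_i^\delta\qquad\text{and}\qquad\mathbb E\sum_i\xi_i^\delta S_i^q=m_\delta\,\mathbb ES^q\quad(q>0).\tag{8}$$

The first relation shows that $\mathbb ES^\delta\le m_\delta$. Thus $S<\infty$ almost surely, and $\mathbb ES^q<\infty$ for $0<q\le\delta$. For $\delta<q\le s$,

$$S^q\le\sum_i\xi_i^\delta(\xi_i+S_i)^{q-\delta}\le2^q\sum_i\bigl(\xi_i^q+\xi_i^\delta S_i^{q-\delta}\bigr),$$

so that $\mathbb ES^q\le2^q(m_q+m_\delta\mathbb ES^{q-\delta})$. Since $m_q\le m_\delta+m_s$, finitely many steps of this recursion give $\mathbb ES^s<\infty$.

Finally, $S^\circ\le S$ and $S^\circ\le S_i$ for every $i$. Therefore

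$$(S^\circ)^{s+\delta}\le S^\delta(S^\circ)^s\le\sum_i\xi_i^\delta S_i^s,$$

and we take expectations using (8). ∎

## 4. Remainder bounds and tail behavior

From now on Assumption 1 or Assumption 2 is in force. Define

$$Z_v=\sum_{y_i>1}y_if(v-u_i),\qquad M_v=\sup_{y_i>1}y_if(v-u_i),\qquad N_v=\sum_{y_i<-1}|y_i|f(v-u_i).$$

These are almost surely finite by Lemma 1 with $s=\delta=\gamma$. Let $\Lambda_0$ be a Lévy basis with triple $(a,\theta,\rho|_{[-1,1]})$, independent of the points with $|y_i|>1$, and put $U_v=\int f(v-u)\Lambda_0(du)$.

By (4) and the exponential formula for Poisson sums, $Z-N+U$ has the same finite-dimensional distributions as $X$. Both theorems concern distributions only. We may therefore assume that $X=Z-N+U$ and that $(Z,M)$, $N$, $U$ and $Y$ are independent. Put

$$W=U-N+Y\qquad\text{and}\qquad R=(Z-M)+|U|+Y_+.$$

Since $M\le Z$ and $N\ge0$,

$$M_v+W_v\le X_v+Y_v\le M_v+R_v.\tag{9}$$

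The field $W$ is independent of $M$. If $Y$ is stationary, then so are $W$ and $R$. We first show that $R$ is negligible on bounded sets.

**Lemma 2.** *For bounded $B$, the variable $\sup_{v\in B}|U_v|$ has moments of all orders.*

*Proof.* Under Assumption 2, $U$ has the same finite-dimensional distributions as a constant plus $\sum_{|y_i|\le1}y_if(v-u_i)$. On $B$, this sum is bounded in absolute value by $\sum_{|y_i|\le1}|y_i|f_B(u_i)$. Apply Lemma 1 with $\delta=1$ and $h(u,y)=|y|\mathbf 1_{\{|y|\le1\}}f_B(u)$. Since $h\le1$, we have $m_s\le m_1<\infty$ for every $s\ge1$, and the claim follows.

Now let Assumption 1 hold. The exponent of $\Lambda_0$ is a power series $\sum_{j\ge1}c_j(\mathrm i\lambda)^j/j!$ with bounded coefficients $c_j$. By (4), for bounded integrable $h$ the variable $\int h\,d\Lambda_0$ has all moments, and its $j$th cumulant is $c_j\int h^j$.

Take $h(u)=f(v-u)-f(w-u)$. Then $\int h=0$. For $j\ge2$ we use $\|h\|_\infty\le1$ and $j-1\ge j/2$ to get

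$$\int|h|^j\le\|h\|_1\|h\|_\infty^{j/2}\le2\|f\|_1\bigl(c|v-w|^\zeta\bigr)^{j/2}.$$

A moment of order $2k$ is a finite sum of products of cumulants whose orders add up to $2k$. Hence there are constants $K_k$ with

$$\mathbb E(U_v-U_w)^{2k}\le K_k|v-w|^{\zeta k}\qquad\text{for all }v,w.$$

When $\zeta k>d$, Kolmogorov's continuity theorem in its moment form [12, Theorem I.2.1] turns this bound into $\mathbb E\sup_{v,w\in Q}|U_v-U_w|^{2k}<\infty$ for every cube $Q$. Choose $Q\supseteq B$ and recall that each $U_w$ has all moments. ∎

**Lemma 3.** *Let $B$ be bounded, and suppose that $\mathbb E(\sup_{v\in B}Y_v)_+^\beta<\infty$ for some $\beta>\alpha$. Then $\mathbb P(\sup_{v\in B}R_v>x)=o(\bar\rho(x))$ as $x\to\infty$.*

*Proof.* Take $h(u,y)=y\mathbf 1_{\{y>1\}}f_B(u)$ in Lemma 1. By (5), $m_q<\infty$ for $\gamma\le q<\alpha$. For $v\in B$,

$$0\le Z_v-M_v=\inf_i\sum_{j\ne i}y_j\mathbf 1_{\{y_j>1\}}f(v-u_j)\le\inf_iS_i=S^\circ.$$

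Choose $\delta=\gamma$ and $s\in[\gamma,\alpha)$ with $s+\gamma>\alpha$. Lemma 1 shows that $\sup_B(Z-M)$ has a moment of order $s+\gamma$. By Lemma 2 and the hypothesis on $Y$, the variable $\sup_BR$ then has a moment of order $q=\min\{s+\gamma,\beta\}>\alpha$. By Markov's inequality its tail is $O(x^{-q})=o(\bar\rho(x))$. ∎

Both theorems will be read off from the next lemma. For bounded $B$ write

$$H_B(x)=\int_{\mathbb R^d}\bar\rho\bigl(x/f_B(u)\bigr)\,du.$$

**Lemma 4.** *For bounded $B$, $t>0$ and $x\ge1+t$,*

$$\bigl(1-e^{-H_B(x+t)}\bigr)\inf_{v\in B}\mathbb P(W_v\ge-t)\le\mathbb P\Bigl(\sup_{v\in B}(X_v+Y_v)>x\Bigr)\le1-e^{-H_B(x-t)}+\mathbb P\Bigl(\sup_{v\in B}R_v>t\Bigr).$$

*Proof.* Compute all suprema over a common countable dense set $T=\{v_1,v_2,\dots\}\subseteq B$, and let $z\ge1$. Since $f_T=f_B\le1$, we have $\sup_TM>z$ exactly when $\eta$ has a point in $\{(u,y):yf_B(u)>z\}$. This set has intensity measure $H_B(z)$, so

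$$\mathbb P\Bigl(\sup_{v\in T}M_v>z\Bigr)=1-e^{-H_B(z)}.$$

The upper bound now follows from (9).

For the lower bound, let $A_k$ be the event that $k$ is the first index with $M_{v_k}>x+t$. These events are disjoint and independent of $W$, and their probabilities add up to $1-e^{-H_B(x+t)}$. By (9), $X_{v_k}+Y_{v_k}>x$ on $A_k\cap\{W_{v_k}\ge-t\}$. The probability in question is therefore at least $\sum_k\mathbb P(A_k)\,\mathbb P(W_{v_k}\ge-t)$, which gives the claim. ∎

**Proof of Theorem 1.** For every bounded set $A$, dominated convergence based on (5) and (7) gives

$$H_A(x)/\bar\rho(x)\to\int f_A^\alpha.$$

In particular $(1-e^{-H_A(x)})/\bar\rho(x)$ has the same limit.

Fix $\varepsilon\in(0,1)$ and a finite set $F\subseteq B$, and take $t=\varepsilon x$ in Lemma 4. We apply the lower bound to $F$, for which $\min_{v\in F}\mathbb P(W_v\ge-\varepsilon x)\to1$. We apply the upper bound to $B$, together with Lemma 3. It follows that all limit points of $\mathbb P(\sup_B(X+Y)>x)/\bar\rho(x)$, as $x\to\infty$, lie between

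$$(1+\varepsilon)^{-\alpha}\int f_F^\alpha\qquad\text{and}\qquad(1-\varepsilon)^{-\alpha}\int f_B^\alpha.$$

Let $\varepsilon\downarrow0$, and let $F$ increase to a countable dense subset of $B$. Then $f_F\uparrow f_B$, and monotone convergence completes the proof. ∎

## 5. The geometry

We first check that the index sets of [14] are covered. Let $V_j$ denote the $j$th intrinsic volume. Assumption 3 of [14] consists of the hypotheses of the next lemma, together with connectedness of $C_n$, which we do not need.

**Lemma 5.** *Let $C_n=\bigcup_{i=1}^pC_{n,i}$, where $p$ is fixed and the $C_{n,i}$ are convex bodies. Suppose that $|C_n|\to\infty$ and that $\sum_iV_j(C_{n,i})=O(|C_n|^{j/d})$ for $j=1,\dots,d-1$. Then Assumption 3 holds.*

*Proof.* For a convex body $K$, Steiner's formula [17, Chapter 4] reads

$$|K\oplus B(r)|-|K|=\sum_{j=0}^{d-1}\omega_{d-j}r^{d-j}V_j(K),$$

where $\omega_k$ is the volume of the unit ball in $\mathbb R^k$ and $V_0=1$. Hence, for fixed $r$,

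$$\bigl|(C_n\oplus B(r))\setminus C_n\bigr|\le\sum_{i=1}^p\bigl|(C_{n,i}\oplus B(r))\setminus C_{n,i}\bigr|=O\bigl(|C_n|^{(d-1)/d}\bigr)=o(|C_n|).\qquad∎$$

**Lemma 6.** *Under Assumption 3, $C_n$ can be covered by $k_n=O(|C_n|)$ translates of $B(1)$, and*

$$\int_{\mathbb R^d\setminus C_n}f_{C_n}^\gamma(u)\,du=o(|C_n|).$$

*Proof.* Tile $\mathbb R^d$ by congruent cubes of diameter $1$. The $k_n$ cubes that meet $C_n$ lie in $C_n\oplus B(1)$, so $k_n\le d^{d/2}|C_n\oplus B(1)|=O(|C_n|)$. Pick a point $z_l\in C_n$ in each of them. The balls $z_l+B(1)$ cover $C_n$, and therefore

$$f_{C_n}^\gamma(u)\le\sum_{l=1}^{k_n}f_{B(1)}^\gamma(u-z_l).$$

If $u\notin C_n\oplus B(r)$, then $|u-z_l|>r$ for all $l$. Using $f_{C_n}\le1$ for the remaining $u$, we obtain

$$\int_{\mathbb R^d\setminus C_n}f_{C_n}^\gamma(u)\,du\le\bigl|(C_n\oplus B(r))\setminus C_n\bigr|+k_n\int_{|u|>r}f_{B(1)}^\gamma(u)\,du.$$

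Divide by $|C_n|$, let $n\to\infty$, and then let $r\to\infty$ using (5). ∎

## 6. Extremal results

It remains to apply Lemma 4 with $B=C_n$.

**Proof of Theorem 2.** Put $\tau(x)=x^{-\alpha}\bar\rho(1)$. Since $\bar\rho$ is positive and decreasing, (6) forces $a_n\to\infty$. Recall that $f_{C_n}=1$ on $C_n$. For $x>0$ and large $n$, the bound (7) therefore gives

$$0\le H_{C_n}(a_nx)-|C_n|\,\bar\rho(a_nx)\le2\bar\rho(a_nx)\int_{\mathbb R^d\setminus C_n}f_{C_n}^\gamma(u)\,du.$$

The right-hand side tends to $0$ by (6) and Lemma 6. Thus $H_{C_n}(a_nx)\to\tau(x)$ for every $x>0$.

Now fix $0<\varepsilon<x$. The covering in Lemma 6, the stationarity of $R$ and Lemma 3 give

$$\mathbb P\Bigl(\sup_{v\in C_n}R_v>\varepsilon a_n\Bigr)\le k_n\,\mathbb P\Bigl(\sup_{v\in B(1)}R_v>\varepsilon a_n\Bigr)=o\bigl(|C_n|\,\bar\rho(\varepsilon a_n)\bigr)=o(1).$$

The stationarity of $W$ gives

$$\inf_{v\in C_n}\mathbb P(W_v\ge-\varepsilon a_n)=\mathbb P(W_0\ge-\varepsilon a_n)\to1.$$

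By Lemma 4 at level $a_nx$ with $t=\varepsilon a_n$, all limit points of $\mathbb P(\sup_{C_n}(X+Y)>a_nx)$ lie between $1-e^{-\tau(x+\varepsilon)}$ and $1-e^{-\tau(x-\varepsilon)}$. Letting $\varepsilon\downarrow0$ proves the theorem. ∎
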